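# The Exact Trade-off between Consistency, Robustness, and Smoothness in Learning-Augmented One-Max-Search

Claude

*Autonomous unpublished manuscript*

## Abstract

In one-max search, a trader observes prices in $[1,\theta]$ one at a time and may accept only one of them. Given a prediction of the maximum price, Benomar, Croissant, Perchet and Angelopoulos obtained a deterministic algorithm that is Pareto-optimal for consistency and robustness, and whose performance decays as a power of the prediction error. Their exponent was shown to be optimal only for robustness at most $\theta^{-2/3}$, and only among deterministic algorithms. We lift both restrictions. We first give a deterministic algorithm with optimal smoothness at every robustness level, for the multiplicative and additive errors at once. We then determine exactly which combinations of consistency, robustness and smoothness are achievable by randomized algorithms, or equivalently in one-way trading. The main tool is a structural theorem: any monotone guarantee against overestimation that can be met for the largest prediction can be met for every prediction.

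## 1 Introduction

A learning-augmented online algorithm receives a prediction about its input without knowing how reliable it is. Following Lykouris and Vassilvitskii (2021) and Purohit et al. (2018), it is judged on three criteria. Its *consistency* is its performance when the prediction is exact, its *robustness* is its performance when the prediction is arbitrary, and its *smoothness* describes how quickly it passes from one to the other as the error grows.

*One-max search* is a basic problem in which these criteria interact. A trader sees a sequence of prices in $[1,\theta]$ and must stop at one of them, guided by a prediction $y$ of the maximum price $p^*$. Sun et al. (2021) showed that a deterministic algorithm with robustness $r$ can have consistency $1/(r\theta)$ and no more. Benomar et al. (2025) reached this front with a smooth algorithm. Writing $\mathcal E=\min(p^*/y,\,y/p^*)$, their main theorem guarantees a fraction

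$$\max\Big(r,\ \frac{1}{r\theta}\,\mathcal E^{s}\Big)\quad\text{of } p^*,\qquad\text{with } s=\max\Big(1,\ \frac{\ln\theta}{\ln(r\theta)}-2\Big).$$

They also proved that a deterministic algorithm needs $s\ge \ln\theta/\ln(r\theta)-2$. This left open the range $r>\theta^{-2/3}$.

Less is known about randomized algorithms. Their consistency-robustness front is much better (Sun et al., 2021), but Elenter et al. (2024) showed that the algorithms on it are *brittle*: an arbitrarily small error can reduce their performance to the robustness level. Smoothness therefore has a cost, and this leads to the following question: *which triples of consistency, robustness and smoothness are achievable, with and without randomization?*

### 1.1 Main contributions

We answer this question for every $\theta>1$.

For deterministic algorithms, we attain the exponent $\ln\theta/\ln(r\theta)-2$ over the whole range of $r$, while keeping optimal smoothness for the additive error (Theorem 3.1). This requires a new threshold, since the earlier one does not attain this exponent. It follows that consistency $c$, robustness $r$ and exponent $s$ are jointly achievable if and only if

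$$c\le\min\big(1/(r\theta),\ \theta^{-1/(s+2)}\big).$$

Our main technical result concerns randomized algorithms. For any monotone requirement on the performance under overestimation, feasibility is decided by the single prediction $y=\theta$ (Theorem 4.2). For $s\ge1$, the achievable triples are consequently described by one explicit inequality. For $s<1$, we show that the prediction $\theta$ no longer decides feasibility, and the exact criterion is a supremum over $y$ of an explicit integral (Theorem 4.3). We obtain the analogous characterization for the additive error (Theorem 4.6).

These results quantify the cost of avoiding brittleness. An exponent $s$ costs $\Theta(1/s)$ in consistency, and we find the leading constant. As $\theta\to\infty$, the randomized front converges to the surface

$$r\ln\theta+\frac cs+\frac{c}{\min(1,s)}=1 .$$

### 1.2 Related work

**Pareto-optimal algorithms.** Sun et al. (2021) found the consistency-robustness fronts of one-max search and one-way trading, and Lee et al. (2024) treated $k$-search. Recent studies of such trade-offs include randomized online bidding (Degryse et al., 2026) and trading with peak charges (Bibbens et al., 2026).

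**Smoothness in one-max search.** The closest work is that of Benomar et al. (2025), whose model and error measures we adopt. Angelopoulos et al. (2022) gave error-dependent bounds for deterministic reservation prices. Benomar and Perchet (2025) obtained smoothness by perturbing a threshold at random, with guarantees that lie below the deterministic front. Li et al. (2025) and Angelopoulos et al. (2025) select thresholds according to prediction-specific and decision-theoretic criteria.

**One-way trading.** El-Yaniv et al. (2001) showed that randomized search is equivalent to one-way trading, in which the asset may be sold in fractions. They also introduced threat-based strategies, which sell just enough to withstand a collapse of the price. For a fixed prediction and a piecewise-constant performance profile, Elenter et al. (2024) gave an algorithm that decides feasibility. Our Lemma 4.1 is a continuous version of these ideas. The new step is the comparison between different predictions in Theorem 4.2.

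## 2 Preliminaries

The input is a sequence $p=(p_i)_{i=1}^n\in[1,\theta]^n$ of arbitrary length, with maximum $p^*$. The algorithm knows $\theta>1$ and a prediction $y\in[1,\theta]$. It irrevocably accepts or rejects each price on arrival. Its payoff $\mathsf{ALG}(p,y)$ is the one price it accepts, or $1$ if it accepts none. The input does not depend on the algorithm's random choices.

The algorithm with *threshold* $T\ge 1$ accepts the first price that is at least $T$. Its payoff is at least $\phi(T,p^*)$, where $\phi(T,z)=T$ if $T\le z$ and $\phi(T,z)=1$ otherwise.

The multiplicative and additive errors are $\mathcal E(z,y)=\min(z/y,\,y/z)$ and $\eta(z,y)=|z-y|$. A triple $(c,r,s)$ is *achievable* if some algorithm satisfies, for all $p$ and $y$,

$$\frac{\mathbb E[\mathsf{ALG}(p,y)]}{p^*}\ \ge\ \max\big(r,\ c\,\mathcal E(p^*,y)^s\big).\tag{1}$$

The corresponding additive guarantee is

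$$\frac{\mathbb E[\mathsf{ALG}(p,y)]}{p^*}\ \ge\ \max\Big(r,\ c-\beta\,\frac{\eta(p^*,y)}{p^*}\Big).\tag{2}$$

Smaller values of $s,\beta\ge0$ mean better smoothness. Unless stated otherwise, $1/\theta\le r\le c<1$. Nothing is lost by this restriction. Every algorithm is $1/\theta$-robust, and a $1$-consistent algorithm cannot be smooth, because it must reject every price below $\theta$ when $y=\theta$.

## 3 Pareto-Optimal Algorithms with Optimal Smoothness

This section settles the deterministic case. We describe the threshold, state its guarantee, and then show that no part of the guarantee can be improved. The proofs are in Appendix A.

Fix $r\in(\theta^{-1},\theta^{-1/2}]$ and set

$$c=\frac1{r\theta},\qquad s^*=\frac{\ln\theta}{\ln(r\theta)}-2,\qquad \beta^*=(c-r)\max\Big(\frac1{1-r},\ \frac c{1-c}\Big).\tag{3}$$

The algorithm $\mathsf A^1_r$ of Benomar et al. (2025) uses the threshold $\max(1/c,\varphi(y))$, where $\varphi$ is the line through $(1/c,1/c)$ and $(\theta,1/r)$. We instead let the desired guarantee determine the threshold. If the maximum price falls just short of a threshold $T\le y$, the payoff is $1$. We therefore need $cT(T/y)^{s^*}\le1$ and $cT-\beta^*(y-T)\le1$. Taking the largest such $T$ leads to

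$$\Phi^\star_r(y)=\begin{cases}1/c&\text{if } y<1/c,\\[4pt] \min\Big(\big(y^{s^*}/c\big)^{1/(1+s^*)},\ \dfrac{1+\beta^*y}{c+\beta^*}\Big)&\text{if } y\ge1/c.\end{cases}\tag{4}$$

Let $\mathsf A^\star_r$ be the algorithm with this threshold.

**Theorem 3.1.** *For every $r\in(\theta^{-1},\theta^{-1/2}]$ and all $p$ and $y$,*

$$\frac{\mathsf A^\star_r(p,y)}{p^*}\ \ge\ \max\Big(r,\ \ c\,\mathcal E(p^*,y)^{s^*},\ \ c-\beta^*\frac{\eta(p^*,y)}{p^*}\Big).$$

For $r>\theta^{-2/3}$, this replaces the exponent $1$ by $s^*<1$, and $s^*$ tends to $0$ as $r\to\theta^{-1/2}$. Both $s^*$ and $\beta^*$ match the lower bounds of Benomar et al. (2025, Theorems 3.3 and 3.4) for Pareto-optimal algorithms. Their lower-bound arguments can be run with no robustness assumption, which yields the entire deterministic region.

**Theorem 3.2.** *Let $r,c,s^*,\beta^*$ be as in (3), and consider a deterministic algorithm with consistency at least $c$. Its robustness is at most $r$. If its ratio is always at least $c\,\mathcal E^s$, then $s\ge s^*$. If its ratio is always at least $c-\beta\eta/p^*$, then $\beta\ge\beta^*$.*

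*Consequently, an arbitrary triple $(c,r,s)$ is achievable by a deterministic algorithm if and only if $cr\theta\le1$ and $c^{s+2}\theta\le1$.*

Thus, once the consistency is fixed, one algorithm optimizes the robustness and both measures of smoothness.

**Remark 3.3.** A sharper analysis of $\mathsf A^1_r$ could not give Theorem 3.1. On the sequence $(\varphi(y),\theta)$ with $y\ge 1/c$, an exponent $s$ requires $\varphi(y)\ge c\theta(y/\theta)^s$. The two sides agree at $y=\theta$, and comparing their derivatives there gives $s\ge(1-r^2\theta)/(1-r)$. For $r=\theta^{-a}$ with $1/2<a<2/3$, this bound tends to $1$ as $\theta\to\infty$, whereas $s^*=(2a-1)/(1-a)<1$.

## 4 Randomized One-Max Search

We now allow arbitrary randomized algorithms. We first treat a fixed prediction, then compare different predictions, and finally specialize to the two error measures. All results also hold for one-way trading, with probabilities read as fractions sold. The proofs are in Appendix B.

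### 4.1 The largest prediction decides feasibility

A *target* is a nondecreasing function $g:[1,\theta]\to[1,\infty)$. An algorithm *meets* $g$ if its expected payoff is at least $g(p^*)$ on every sequence. The *budget* of $g$ is

$$B(g)=\int_1^\theta\frac{g(z)-1}{(z-1)^2}\,dz+\frac{g(\theta)-1}{\theta-1}.\tag{5}$$

The budget is monotone and affine in $g$. If $g$ is right-continuous and $g(1)=1$, Tonelli's theorem gives

$$B(g)=\int_{(1,\theta]}\frac{dg(z)}{z-1}.\tag{6}$$

**Lemma 4.1.** *A target $g$ can be met if and only if $B(g)\le1$. In that case there is a random threshold $T\in[1,\theta]$ with $\mathbb E\,\phi(T,z)\ge g(z)$ for all $z$.*

For right-continuous $g$, the threshold has law $dg(z)/(z-1)$, with the remaining probability placed at $1$.

A learning-augmented guarantee prescribes one target for each prediction, and it is not clear which is the hardest to meet. A large prediction demands a high payoff. A smaller one demands that the payoff be secured at low prices, where (6) charges more, and it must still reserve probability for robustness at higher prices. The next theorem resolves this comparison.

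**Theorem 4.2.** *Let $f:[1/\theta,1]\to[0,1)$ be nondecreasing. There is an algorithm satisfying, for all $p$ and $y$,*

$$\frac{\mathbb E[\mathsf{ALG}(p,y)]}{p^*}\ \ge\ \begin{cases}f(p^*/y)&\text{if }p^*\le y,\\[2pt] \max\big(f(1/\theta),\ f(1)\,y/p^*\big)&\text{if }p^*\ge y,\end{cases}$$

*if and only if the single target $z\mapsto\max(1,\,zf(z/\theta))$ has budget at most $1$.*

The proof writes $f$ as a mixture of one-step functions, each of which is feasible at $y=\theta$. It then shows that a feasible step remains feasible at every lower prediction.

### 4.2 Multiplicative error $\mathcal E$

For $s>0$, guarantee (1) asks for an expected payoff of at least

$$g_y(z)=\max\big(1,\ rz,\ cz\,\mathcal E(z,y)^s\big)$$

when the maximum price is $z$. Write $\ln^+=\max(0,\ln)$, let $z_s=\max\big(\theta(r/c)^{1/s},\ (\theta^s/c)^{1/(1+s)}\big)$, and define

$$K(c,r,s)=r\ln^+\frac{z_s-1}{1/r-1}+\frac{c(1+s)}{\theta^s}\int_{z_s}^\theta\frac{z^s}{z-1}\,dz .$$

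**Theorem 4.3.** *For randomized algorithms and every $\theta>1$, the following hold.*

1. *For $s\ge1$, the triple $(c,r,s)$ is achievable if and only if $K(c,r,s)\le1$.*
2. *For $0<s<1$, it is achievable if and only if*
$$\sup_{y\in[1,\theta]}\int_1^\theta\frac{g_y'(z)}{z-1}\,dz\le1 .$$
*In this range, $K(c,r,s)\le1$ is necessary and $K(c,r,s/2)\le1$ is sufficient.*

We draw two consequences. Set

$$B_0(r)=r\ln\frac{\theta-1}{1/r-1},\qquad c_\infty=r+\frac{\theta-1}{\theta}\big(1-B_0(r)\big).$$

The value $c_\infty$ is the optimal consistency found by Sun et al. (2021) when no smoothness is required. The first corollary measures how far below it a smooth algorithm must lie.

**Corollary 4.4.** *Fix $\theta$ and $r\in(1/\theta,1)$ with $B_0(r)<1$. As $s\to\infty$, the largest $c$ for which $(c,r,s)$ is achievable equals*

$$c_\infty-\frac{\theta}{\theta-1}\cdot\frac{c_\infty-r-r\ln(c_\infty/r)}{s}+O(s^{-2}).$$

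The second corollary describes the front when the price range is wide.

**Corollary 4.5.** *Fix $c\in(0,1)$ and $s,\varrho>0$, and let $r=\varrho/\ln\theta$. Put*

$$\Sigma=\varrho+\frac cs+\frac c{\min(1,s)}.$$

*For all sufficiently large $\theta$, the triple $(c,r,s)$ is achievable if $\Sigma<1$ and is not achievable if $\Sigma>1$. Moreover, for every $s<1$ there are $\theta,c,r$ such that $K(c,r,s)\le1$ and $(c,r,s)$ is not achievable.*

The range $s\ge1$ in the first part of Theorem 4.3 is therefore best possible. The corollary also shows how much randomization helps. With exponent $s=1$, a deterministic algorithm has $c\le\theta^{-1/3}$. For large $\theta$, a randomized algorithm attains any fixed $c<1/2$, together with robustness of order $1/\ln\theta$.

### 4.3 Extension to the additive error $\eta$

For the additive error the targets are piecewise linear, so their budgets are elementary.

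**Theorem 4.6.** *Let $\beta\ge c$ and $z_\beta=\max\big(\frac{\beta\theta}{c+\beta-r},\ \frac{1+\beta\theta}{c+\beta}\big)$. Some randomized algorithm satisfies (2) if and only if*

$$r\ln^+\frac{z_\beta-1}{1/r-1}+(c+\beta)\ln\frac{\theta-1}{z_\beta-1}\ \le\ 1 .$$

*For $\beta<c$, such an algorithm exists if and only if $z\mapsto\max(1,\ rz,\ cz-\beta|z-y|)$ has budget at most $1$ for every $y$.*

## 5 Conclusion

We characterized the achievable levels of consistency, robustness and smoothness in one-max search. For deterministic algorithms of a given consistency, optimal smoothness costs nothing in robustness. Randomized algorithms face a three-way trade-off, described by Theorem 4.3. For $s<1$ our criterion is exact, but it contains a one-variable supremum that we evaluate in closed form only in the limit $\theta\to\infty$. It would be interesting to know whether Theorem 4.2 extends to $k$-search, where strategies cannot be mixed freely.

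# Appendices

## A Proofs of Section 3

### A.1 Smoothness analysis of $\mathsf A^\star_r$

**Proof of Theorem 3.1.** Write $s=s^*$, $\beta=\beta^*$, $\Phi=\Phi^\star_r$ and $b=(c-r)/(1-r)$. From (3),

$$\theta=c^{-2-s},\qquad r=c^{1+s},\qquad \varphi(y)=c\theta-b(\theta-y),\qquad b\le\min\Big(c,\ \beta,\ \frac{\beta}{c+\beta}\Big).$$

The bound $b\le\beta/(c+\beta)$ is equivalent to $\beta\ge c(c-r)/(1-c)$. The two functions in the minimum in (4) are

$$\Gamma(y)=\frac1c\,(cy)^{s/(1+s)}=c\theta\,(y/\theta)^{s/(1+s)},\qquad H(y)=\frac1c+\frac{\beta}{c+\beta}\Big(y-\frac1c\Big).$$

The function $\Gamma$ is concave and agrees with $\varphi$ at $1/c$ and at $\theta$. The line $H$ agrees with $\varphi$ at $1/c$ and is at least as steep. Hence $\Phi\ge\varphi$ on $[1/c,\theta]$.

Let $z=p^*$. We must show that the payoff is at least

$$h=\max\big(rz,\ cz\,\mathcal E(z,y)^s,\ cz-\beta|z-y|\big).$$

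Note that $h\le cz$.

**Case 1: $z<\Phi(y)$.** We show that $h\le1$. If $y<1/c$, then $h\le cz<1$. Otherwise $z<\Gamma(y)\le\min(y,1/r)$, so $rz\le1$. The inequality $z<\Gamma(y)$ also gives $cz(z/y)^s\le1$, and $z<H(y)$ gives $cz-\beta(y-z)\le1$.

**Case 2: $z\ge\Phi(y)$.** We show that $h\le\Phi(y)$. If $y<1/c$, then $z\ge1/c$. Raising $y$ to $1/c$ then leaves the threshold unchanged and does not decrease $h$, so we may assume that $y\ge1/c$.

First, $\Phi(y)\ge1/c=r\theta\ge rz$. Next, since $b\le c$,

$$\Phi(y)\ge\varphi(y)\ge cx-b(x-y)\qquad\text{for all }x\le\theta .$$

Taking $x=y$ gives $\Phi(y)\ge cy$, which settles the case $z\le y$. Suppose that $z>y$. Taking $x=z$ and using $b\le\beta$ bounds the additive term of $h$.

It remains to bound $cz^{1-s}y^s$. If $s\ge1$, this is at most $cy\le\Phi(y)$. If $s<1$, it is at most $L(y)=c\theta(y/\theta)^s$. We have $L(y)\le\Gamma(y)$ because $s\ge s/(1+s)$. To see that $L(y)\le H(y)$, we distinguish two possibilities.

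- If $b\le cs$, the tangent to the concave function $L$ at $\theta$ gives $L(y)\le c\theta-cs(\theta-y)\le\varphi(y)\le H(y)$.
- If $b>cs$, then $\beta>cs$, so the slope of $H$ exceeds $s/(1+s)=\Gamma'(1/c)$. By concavity, $H(y)\ge\Gamma(y)\ge L(y)$.

Thus $L(y)\le\Phi(y)$. ∎

### A.2 Lower bounds

**Proof of Theorem 3.2.** Take $y=\theta$ and $1\le x<c\theta=1/r$. By consistency, the algorithm rejects the first price of $(x,\theta)$. Its ratio on $(x,1)$ is therefore $1/x$. Letting $x\uparrow c\theta$ shows that its robustness is at most $r$. It also shows that the two smoothness guarantees require, respectively,

$$r\ge c^{1+s}\qquad\text{and}\qquad r\ge c-\beta(1/c-1).$$

These are the inequalities $s\ge s^*$ and $\beta\ge c(c-r)/(1-c)$.

Now take $y>1/c$. By consistency, the algorithm accepts the first price of $(y,1)$, so it earns $y$ on $(y,\theta)$. Letting $y\downarrow1/c=r\theta$ in the additive guarantee gives $r\ge c-\beta(1-r)$. Together with the previous bound, this yields $\beta\ge\beta^*$.

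Finally, consider an arbitrary triple $(c,r,s)$. If $c<\theta^{-1/2}$, both stated inequalities hold. The triple is then achieved by the threshold $\sqrt\theta$, whose ratio is always at least $\theta^{-1/2}$. If $c\ge\theta^{-1/2}$, apply the bounds above and Theorem 3.1 at robustness level $1/(c\theta)$, noting that $s\ge s^*$ is equivalent to $c^{s+2}\theta\le1$. ∎

## B Proofs of Section 4

For $x>1$ we write $\hat x=x/(x-1)$, so that $1/\hat x=1-1/x$.

### B.1 The budget of a target

**Proof of Lemma 4.1.** Suppose that $B(g)\le1$. Replace $g(z)$ by its right limit for $z<\theta$. This does not decrease $g$ or change $B(g)$, and finiteness of (5) forces $g(1)=1$. By (6), the measure $dg(z)/(z-1)$ has mass at most $1$. Draw $T$ from it, placing the remaining probability at $1$. Then

$$\mathbb E\,\phi(T,z)=1+\int_{(1,z]}(t-1)\,\frac{dg(t)}{t-1}=g(z).$$

Conversely, suppose that an algorithm meets $g$. Fix $1<x_1<\dots<x_m=\theta$, and consider the sequences $(x_1,\dots,x_j,1,\dots,1)$ of length $m+1$. The probability $\pi_i$ of accepting $x_i$ is the same for all $j\ge i$. The expected payoff on the $j$th sequence is $1+V_j$, where $V_j=\sum_{i\le j}\pi_i(x_i-1)$, so $V_j\ge g(x_j)-1$. Summation by parts gives

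$$1\ge\sum_{j=1}^m\frac{V_j-V_{j-1}}{x_j-1}=\frac{V_m}{\theta-1}+\sum_{j=1}^{m-1}V_j\int_{x_j}^{x_{j+1}}\frac{dz}{(z-1)^2}.$$

Substitute $V_j\ge g(x_j)-1$, refine the grid with $x_1$ fixed, and then let $x_1\downarrow1$. Since $g$ is monotone, the resulting sums converge, and we obtain $B(g)\le1$. ∎

### B.2 Moving a single step

By (6), the target $\max(1,rz)$ has budget $B_0(r)$. By (5), adding $z\,\mathbf 1_{z\ge Q}$ to a target increases its budget by

$$M(Q)=\int_Q^\theta\frac{z\,dz}{(z-1)^2}+\hat\theta=\hat Q+\ln\frac{\theta-1}{Q-1}.$$

**Lemma B.1.** *Let $1<1/r\le Q\le\theta$, and let $c>r$ be any real number such that $B_0(r)+(c-r)M(Q)\le1$. Then, for every $\lambda\in[1/\theta,1]$, the target*

$$w_\lambda(z)=\max\big(1,\ rz,\ c\min(z,\lambda\theta)\,\mathbf 1_{z\ge\lambda Q}\big)$$

*has budget at most $1$.*

**Proof.** Write $J(\lambda)=B(w_\lambda)$, $q=\lambda Q$, $y=\lambda\theta$, $\kappa=c/r$ and $\ell=c-r$. Since $w_1(z)=\max(1,rz)+\ell z\mathbf 1_{z\ge Q}$, the hypothesis says that $J(1)\le1$.

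The inequality $\ln u\ge1-1/u$ gives, for every $x>1$,

$$r\ln\frac{x-1}{1/r-1}\ \ge\ 1-(1-r)\hat x,\tag{7}$$

with equality only at $x=1/r$. Taking $x=Q$, we obtain

$$1\ge J(1)\ge1-(1-c)\hat Q+c\ln\frac{\theta-1}{Q-1}.$$

If $c\ge1$, this forces $c=1$ and $\theta=Q=1/r$, and every $\lambda$ then falls under Case 1 below. In the other cases we may therefore assume that $c<1$.

**Case 1: $\kappa\lambda\ge1$.** Let $T$ be the random threshold given by Lemma 4.1 for $w_1$, and let $T'=\max(1,\lambda T)$. For $z\in[1,\theta]$, put $z'=\min(z/\lambda,\theta)$. We claim that $\phi(T',z)\ge\lambda\phi(T,z')$. Indeed, if $T\le z'$, then $\lambda T\le T'\le z$. Otherwise the right-hand side equals $\lambda\le1$.

Hence $\mathbb E\,\phi(T',z)\ge\max(1,\lambda w_1(z'))$. For $z\le y$, this is at least $w_\lambda(z)$. For $z\ge y$, it is at least $cy$, which equals $w_\lambda(z)$ because $cy\ge r\theta$. So $w_\lambda$ can be met, and $J(\lambda)\le1$ by Lemma 4.1.

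**Case 2: $\kappa\lambda\le1$ and $1/c\le q\le1/r$.** This is the main case. Put $v=\kappa q$, so that $q<v\le Q$. We prove that

$$\frac{1-J(\lambda)}{\hat q}\ \ge\ \frac{1-J(1)}{\hat v},\tag{8}$$

which implies $J(\lambda)\le1$. Let $\xi=\theta/Q-1$, and define

$$X=\frac{\theta-1}{v-1},\qquad Y=\frac{\kappa y-1}{v-1}=1+\xi\hat v,\qquad Z=\frac{Q-1}{v-1}.$$

Each of $X,Y,Z$ is at least $1$. We will use the identities

$$c\Big(\frac1{\hat v}-\frac1{\hat q}\Big)=\frac\ell q,\qquad r\Big(\frac1{\hat v}-\frac1{\hat q}\Big)=\frac\ell v.\tag{9}$$

*The left-hand side of (8).* The target $w_\lambda$ jumps from $1$ to $cq$ at $q$. It then has slope $c$ on $[q,y]$, is constant on $[y,\kappa y]$, and has slope $r$ on $[\kappa y,\theta]$. By (6),

$$J(\lambda)=\frac{cq-1}{q-1}+c\ln\frac{y-1}{q-1}+r\ln\frac{\theta-1}{\kappa y-1}=1-(1-c)\hat q+c\ln(1+\xi\hat q)+r\ln\frac XY .$$

By concavity, $\ln(1+\xi\hat q)\le\ln Y+\xi(\hat q-\hat v)/Y$. Combining this with (9) and $\xi\hat v/Y=1-1/Y$ gives

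$$\frac{1-J(\lambda)}{\hat q}\ \ge\ 1-c-\frac r{\hat q}\ln X-\ell\Big[\Big(1-\frac1q\Big)\ln Y+\frac1q\Big(1-\frac1Y\Big)\Big].$$

Since $\ln Y\ge1-1/Y$, replacing $q$ by $v$ in the bracket does not decrease it. Therefore

$$\frac{1-J(\lambda)}{\hat q}\ \ge\ 1-c-\frac r{\hat q}\ln X-\frac\ell v\Big[(v-1)\ln Y+1-\frac1Y\Big].\tag{10}$$

*The right-hand side of (8).* We have

$$J(1)=r\ln\frac{v-1}{1/r-1}+r\ln X+\ell\Big(\hat Q+\ln\frac XZ\Big).$$

Applying (7) at $x=v$ and using $(v-1)\hat Q=v-1+1/Z$, we obtain

$$\frac{1-J(1)}{\hat v}\ \le\ 1-c-\frac r{\hat v}\ln X-\frac\ell v\Big[(v-1)\ln\frac XZ+\frac1Z-1\Big].\tag{11}$$

*Comparison.* By (9), (10) and (11), the left-hand side of (8) minus the right-hand side is at least

$$\frac\ell v\Big[v\ln X-(v-1)\ln(YZ)+\frac1Y+\frac1Z-2\Big].\tag{12}$$

In terms of $X,Y,Z$, the identity $v\theta=\kappa y\,Q$ reads

$$X=\frac1v\,(Y+Z-1)+\frac{v-1}{v}\,YZ .$$

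Concavity of the logarithm then gives $v\ln X-(v-1)\ln(YZ)\ge\ln(Y+Z-1)$. Finally, $\ln x\ge2(x-1)/(x+1)$ for $x\ge1$, so

$$\ln(Y+Z-1)\ \ge\ 2-\frac4{Y+Z}\ \ge\ 2-\frac1Y-\frac1Z .$$

Thus (12) is nonnegative, which proves (8).

**Case 3: $\kappa\lambda\le1$ and $q<1/c$.** Let $\lambda'=1/(cQ)>\lambda$. Since $Q\ge1/r$, we have $\kappa\lambda'\le1$, so Case 2 applies to $\lambda'$. For $z<1/c$, the third term of $w_\lambda(z)$ is below $1$. For $z\ge1/c$, it is at most the third term of $w_{\lambda'}(z)$. Hence $w_\lambda\le w_{\lambda'}$, and $J(\lambda)\le J(\lambda')\le1$.

**Case 4: $\kappa\lambda\le1$ and $q>1/r$.** Let $\lambda'=1/(rQ)<\lambda$, to which Case 2 applies. For $\mu\in[\lambda',\lambda]$, the target $w_\mu$ differs from $\max(1,rz)$ only on $[\mu Q,\kappa\mu\theta)$. Substituting $z=\mu x$ in (5) gives

$$J(\mu)=B_0(r)+\int_Q^{\kappa\theta}\frac{c\min(x,\theta)-rx}{(x-1/\mu)^2}\,dx .$$

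The numerator is nonnegative and $x>1/\mu$, so $J$ is nonincreasing on $[\lambda',\lambda]$. Hence $J(\lambda)\le J(\lambda')\le1$. ∎

### B.3 Decomposition into steps

**Proof of Theorem 4.2.** For a prediction $y$, the stated guarantee amounts to meeting the target

$$h_y(z)=\begin{cases}\max(1,\ zf(z/y))&\text{if }z\le y,\\ \max(1,\ f(1/\theta)z,\ f(1)y)&\text{if }z\ge y.\end{cases}$$

By Lemma 4.1, the condition $B(h_\theta)\le1$ is necessary, and it suffices to show that it implies $B(h_y)\le1$ for every $y$. If $f(1)\le1/\theta$, all the targets equal $1$, so assume otherwise.

**Normalization.** Replace $f$ by its right-continuous version, keeping $f(1)$. This does not change $B(h_\theta)$ or decrease any $h_y$. Let $z_0=\inf\{z: zf(z/\theta)>1\}\in(1,\theta]$ and $r_0=1/z_0$. By monotonicity and right-continuity, $f(z/\theta)\le r_0$ for $z<z_0$, and $f(z/\theta)\ge r_0$ for $z\ge z_0$. Replacing $f$ by $\max(f,r_0)$ therefore leaves $h_\theta$ unchanged and does not decrease any $h_y$.

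There is now a finite measure $\nu$ on $[z_0,\theta]$ such that

$$f(z/\theta)=r_0+\nu\{Q:Q\le z\}\qquad\text{for } z\in[1,\theta].$$

It follows that

$$B(h_\theta)=B_0(r_0)+\Delta,\qquad\text{where }\Delta=\int M(Q)\,d\nu(Q).$$

If $\nu=0$, every $h_y$ equals $h_\theta$ and we are done. Assume that $\Delta>0$.

**Mixture.** Let $Q$ be random with law $M(Q)\,d\nu(Q)/\Delta$, and set $c_Q=r_0+\Delta/M(Q)$. For every value of $Q$,

$$B_0(r_0)+(c_Q-r_0)M(Q)=B(h_\theta)\le1 .$$

Thus Lemma B.1 applies to $(r_0,c_Q,Q)$. Denote its targets by $w^Q_\lambda$. By construction,

$$r_0+\mathbb E\big[(c_Q-r_0)\mathbf 1_{Q\le x}\big]=f(x/\theta)\qquad\text{for }x\in[1,\theta].\tag{13}$$

Take $\lambda=y/\theta$. For $z\le y$, applying (13) at $x=z/\lambda$ gives $\mathbb E\,w^Q_\lambda(z)\ge zf(z/y)$. For $z\ge y$,

$$\mathbb E\,w^Q_\lambda(z)\ge\max\big(r_0z,\ y\,\mathbb E[c_Q]\big)=\max\big(f(1/\theta)z,\ f(1)y\big).$$

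Since also $w^Q_\lambda\ge1$, we have $h_y\le\mathbb E\,w^Q_\lambda$. By (5), Tonelli's theorem and Lemma B.1, $B(h_y)\le\mathbb E\,B(w^Q_\lambda)\le1$. ∎

### B.4 The randomized fronts

**Proof of Theorem 4.3.** The target $g_\theta$ equals $\max(1,rz)$ on $[1,z_s]$ and $cz^{1+s}/\theta^s$ on $[z_s,\theta]$. By (6), $B(g_\theta)=K(c,r,s)$. Hence $K(c,r,s)\le1$ is necessary for every $s>0$.

For $s\ge1$, sufficiency follows from Theorem 4.2 with $f(x)=\max(r,cx^s)$, because $c(y/p^*)^s\le cy/p^*$ when $p^*\ge y$.

For $s<1$, every $g_y$ is nondecreasing and absolutely continuous, with $g_y(1)=1$. The supremum criterion then follows from Lemma 4.1 and (6).

Finally, suppose that $K(c,r,s/2)\le1$. Apply the construction of Appendix B.3 to $f(x)=\max(r,cx^{s/2})$, but use the scale

$$\lambda_Q=\min\big(1,\ y/\sqrt{Q\theta}\big)\in[1/\theta,1]$$

for the step at $Q$. If $z\in[1,\theta]$ and $Q\le\theta\,\mathcal E(z,y)^2$, then $z\in[\lambda_QQ,\ \lambda_Q\theta]$. By (13),

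$$\mathbb E\,w^Q_{\lambda_Q}(z)\ \ge\ z\,f\big(\max(\mathcal E(z,y)^2,\,1/\theta)\big)\ \ge\ z\max\big(r,\ c\,\mathcal E(z,y)^s\big).$$

Thus $g_y\le\mathbb E\,w^Q_{\lambda_Q}$, and $B(g_y)\le1$ for every $y$. ∎

**Proof of Theorem 4.6.** For $y=\theta$, guarantee (2) asks for the target that equals $\max(1,rz)$ on $[1,z_\beta]$ and $(c+\beta)z-\beta\theta$ on $[z_\beta,\theta]$. By (6), its budget is the left-hand side of the stated inequality, which is therefore necessary.

For $\beta\ge c$, sufficiency follows from Theorem 4.2 with $f(x)=\max(r,\ c+\beta-\beta/x)$, because $cz-\beta(z-y)\le cy$ when $z\ge y$. For $\beta<c$, the functions in the statement are nondecreasing, and Lemma 4.1 applies directly. ∎

### B.5 Asymptotics

**Proof of Corollary 4.4.** We have $r<c_\infty<1$, where the second inequality is (7) at $x=\theta$. Take $s\ge1$ large enough that $\theta r^{1/s}\ge1/r$. For every $c\in[r,1)$, the target $g_\theta$ then exceeds $\max(1,rz)$ exactly when $z>\theta(r/c)^{1/s}$. Substituting $z=z(\rho)=\theta(\rho/c)^{1/s}$ in (5) gives

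$$K(c,r,s)=B_0(r)+(c-r)\hat\theta+\frac1s\int_r^c\Big(1-\frac r\rho\Big)\Big(\frac{z(\rho)}{z(\rho)-1}\Big)^2d\rho .$$

Uniformly in $c$ and $\rho$, we have $z(\rho)=\theta+O(1/s)$. Hence

$$K(c,r,s)-1=(c-c_\infty)\hat\theta+\frac{\hat\theta^2}{s}\Big(c-r-r\ln\frac cr\Big)+O(s^{-2}).$$

The function $K$ is continuous and increasing in $c$. It is below $1$ at $c=r$ and above $1$ at $c=c_\infty$. By Theorem 4.3, the optimal consistency is the root of $K=1$. The last display shows that this root is $c_\infty-O(1/s)$, and substituting this estimate into the second term gives the expansion. ∎

**Proof of Corollary 4.5.** Let $\sigma=\min(1,s)$.

**Sufficiency.** For $t>0$, let $G(t)=cy\min\big((t/y)^{1+s},\,(t/y)^{1-\sigma}\big)$. This function is nondecreasing, and $G(t)\ge ct\,\mathcal E(t,y)^s$. Let $\pi$ be the sum of three measures: an atom of mass $r$ at $1$, the measure $r\,dt/t$ on $[1,\theta]$, and the measure $dG(t)/t$ on $(0,\infty)$. Its total mass is

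$$r(1+\ln\theta)+c\,\frac{1+s}s+c\,\frac{1-\sigma}\sigma=\Sigma+r .$$

If $\Sigma<1$, this is at most $1$ for large $\theta$. Draw a threshold from $\pi$, raising values below $1$ to $1$ and placing the remaining probability at $1$. When the maximum price is $z$, the expected payoff is at least $\int_{(0,z]}t\,d\pi(t)=rz+G(z)$. This gives (1).

**Necessity.** Put $k=\sqrt{\ln\theta}$. For large $\theta$, equation (5) gives

$$B(g)\ \ge\ \int_{e^k}^\theta\frac{g(z)}{z^2}\,dz+\frac{g(\theta)}\theta-e^{-k}.$$

We use $g_y(z)\ge cz\,\mathcal E(z,y)^s$ where $|\ln(z/y)|\le k$, and $g_y(z)\ge rz$ elsewhere.

- For $s\ge1$, take $y=\theta$. Then $B(g_y)\ge r(\ln\theta-2k)+c(1-e^{-sk})/s+c-e^{-k}$.
- For $s<1$, take $y=\sqrt\theta$. Then $B(g_y)\ge r(\ln\theta-3k)+2c(1-e^{-sk})/s-e^{-k}$.

In both cases $g_y$ is a target and the lower bound tends to $\Sigma$. If $\Sigma>1$, Lemma 4.1 shows that the triple is not achievable for large $\theta$.

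**The prediction $\theta$ does not suffice for $s<1$.** When $y=\theta$, the part of $\pi$ above $\theta$ can be discarded. The remaining mass is $r+\varrho+c(1+1/s)$. Since $s<1$, we can choose $c$ and $\varrho$ with

$$\varrho+c(1+1/s)<1<\varrho+2c/s .$$

For large $\theta$, the target $g_\theta$ can then be met, so $K(c,r,s)\le1$. However, $\Sigma>1$, so the triple is not achievable. ∎
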